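\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amsmath,amssymb,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Existence and Regularity of the Minimizer of the Extended Parisi Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Parisi formula; mixed $p$-spin model; algorithmic threshold; dynamic programming}

\begin{abstract}
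El Alaoui, Montanari and Sellke identified the energy reached by message passing in an Ising mixed $p$-spin glass with the infimum of the zero temperature Parisi functional over order parameters that need not be monotone. Their theorem assumes that this infimum is attained. We prove that every model has a unique integrable minimizer, and that it is smooth in the interior of its support. It lies in their class if the model has an external field or a $2$-spin term. For the pure $3$-spin model it does not, so that the assumption is false as stated. As an application, we remove the assumption from the algorithmic theorem. The proof combines stochastic dynamic programming with an a priori estimate for the order parameter.
\end{abstract}
\maketitle

\section{Introduction}

An Ising mixed $p$-spin glass assigns to each $\sigma\in\{-1,1\}^N$ the energy
\[
H_N(\sigma)=H_N'(\sigma)+h\sum_i\sigma_i .
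\]
Here $h\geq0$, and $H_N'$ is a centered Gaussian field with $\E H_N'(\sigma)H_N'(\tau)=N\xi(\sigma\cdot\tau/N)$. The mixture $\xi(t)=\sum_{p\geq2}\beta_p^2t^p$ is nonzero and has radius of convergence greater than one. The zero temperature Parisi functional of an order parameter $\gamma:[0,1)\to[0,\infty)$ is
\[
\cP(\gamma)=\Phi_\gamma(0,h)-\frac12\int_0^1t\,\xi''(t)\gamma(t)\,dt,
\]
where
\[
\begin{cases}
\partial_t\Phi_\gamma+\frac{\xi''(t)}2\left(\partial_{xx}\Phi_\gamma+\gamma(t)(\partial_x\Phi_\gamma)^2\right)=0 & (t,x)\in(0,1)\times\R\\
\Phi_\gamma(1,x)=\abs x .
\end{cases}
\]
This equation is solved explicitly for step functions $\gamma$, and the solution extends by continuity to
\[
\sL^1=\Big\{\gamma\geq0\text{ measurable}:\int_0^1\xi''\gamma\,dt<\infty\Big\}.
\]
Auffinger and Chen \cite{AC17} proved that $\max H_N/N$ converges to the minimum of $\cP$ over nondecreasing $\gamma$. Building on Montanari's work \cite{Mon19}, El Alaoui, Montanari and Sellke \cite{AMS} found that dropping monotonicity gives the value reached by algorithms. They set
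\[
\sL=\big\{\gamma\in\sL^1:\ \xi''\gamma\text{ has finite variation on }[0,t]\text{ for all }t<1\big\},
\qquad \ALG=\inf_{\gamma\in\sL}\cP(\gamma).
\]
The following is due to them for $h=0$, and to Sellke \cite{Sel} for $h>0$.

\begin{thmA}
Let $\xi$ be a polynomial, and assume that the infimum of $\cP$ over $\sL$ is attained. Then for every $\epsilon>0$ a polynomial time algorithm finds $\sigma$ with $H_N(\sigma)/N\geq\ALG-\epsilon$, with probability tending to one.
\end{thmA}

Huang and Sellke \cite{HS} proved that, for even mixtures, no Lipschitz algorithm does better than $\ALG$. The attainment hypothesis has remained part of the theory; see the recent survey \cite[Section 6]{Mon26}. It holds when the monotone minimizer has no overlap gap \cite{AMS}. This has now been established for the Sherrington--Kirkpatrick model at zero field \cite{OAI} (see \cite{Lop} for positive temperature). We know of no earlier existence result outside that regime, that is, when $\ALG$ is smaller than the ground state energy. The difficulty is that $\cP$ controls only the mass of $\xi''\gamma\,dt$. A minimizing sequence could converge to a singular measure, and $\partial_x\Phi_\gamma$ could develop shocks.

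In Sections \ref{sec:existence} and \ref{sec:unique} we show that this does not happen.

\begin{thm}\label{thm:main}
For every $\xi$ and $h$, the functional $\cP$ has a unique minimizer $\gamma_*$ in $\sL^1$, up to null sets, and $\cP(\gamma_*)=\ALG$. There is $q\in[0,1)$, with $q=0$ if and only if $h=0$, such that $\gamma_*$ vanishes on $[0,q)$ and is smooth and positive on $(q,1)$. If $h>0$ or $\beta_2\neq0$, then $\gamma_*$ is smooth on $[q,1)$, and so the infimum over $\sL$ is attained.
\end{thm}

\noindent Theorem \ref{thm:precise} adds the equations satisfied by $\gamma_*$. The condition in the last sentence cannot be omitted.

\begin{thm}\label{thm:3spin}
If $h=0$, $\beta_2=0$ and $\beta_3\neq0$, then $\xi''\gamma_*$ is unbounded near $t=0$. In particular, the infimum over $\sL$ is not attained for the pure $3$-spin model.
\end{thm}

\noindent When $h=\beta_2=\beta_3=0$, we do not decide whether the variation of $\xi''\gamma_*$ stays finite at the endpoint $t=0$. This does not affect the application to algorithms.

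\begin{cor}\label{cor:alg}
The conclusion of Theorem A holds for every polynomial $\xi$ and every $h$.
\end{cor}

\noindent These two statements are proved in Section \ref{sec:applications}.

Our approach is the one Jagannath and Tobasco \cite{JT} took to the convexity theorem of Auffinger and Chen \cite{AC15b}. The Parisi PDE is treated as a Hamilton--Jacobi--Bellman equation, its regularity comes from energy estimates, and the optimal control for one order parameter serves as a trial control for the others. Little of this depends on monotonicity, as we explain in Section \ref{sec:control}. The new ingredient is an identity for $\Phi_{xx}\,\partial_{xx}\log\Phi_{xx}$ along the optimal trajectory (Lemma \ref{lem:identity}). Together with the first order conditions, it improves the $L^1$ bound on the order parameter to a local $L^2$ bound. This is just what the energy estimates require.

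\section{A variational formulation for the extended functional}\label{sec:control}

We use the time variable $s=\xi'(t)$, which ranges over $[0,S]$ with $S=\xi'(1)$, and keep the names $\gamma$ and $\Phi$. The inverse function $t(s)$ is concave, with $t(0)=0$ and $t(S)=1$. Its derivative
\[
c(s)=t'(s)=1/\xi''(t(s))
\]
is positive, nonincreasing and smooth on $(0,S]$, and on $[0,S]$ if $\beta_2\neq0$. The class $\sL^1$ becomes the set $L^1_+$ of nonnegative integrable functions on $(0,S)$, and
\[
\partial_s\Phi+\tfrac12\Phi_{xx}+\tfrac12\gamma\Phi_x^2=0,\qquad\Phi(S,x)=\abs x,\qquad
\cP(\gamma)=\Phi_\gamma(0,h)-\frac12\int_0^St\gamma\,ds .
\]

\begin{lem}\label{lem:control}
Let $W$ be a Brownian motion with respect to some filtration $(\cF_s)$. For $\gamma\in L^1_+$,
\begin{equation}\label{eq:control}
\Phi_\gamma(s,x)=\sup_\alpha\,\E\left[\Big\lvert x+W_S-W_s+\int_s^S\gamma\alpha\,dr\Big\rvert-\frac12\int_s^S\gamma\alpha^2\,dr\right],
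\end{equation}
where $\alpha$ ranges over progressively measurable processes with $\abs\alpha\leq1$.
\end{lem}
\begin{rem}
For monotone $\gamma$ this formula is in \cite{AC15b,JT,AC17}. The proof below is the verification argument of \cite{JT}.
\end{rem}
\begin{proof}
For a step function $\gamma$, the solution is smooth for $s<S$ and $\abs{\Phi_x}\leq1$. If $dX=\gamma\alpha\,ds+dW$, It\^o's formula gives
\begin{equation}\label{eq:verify}
d\Phi(s,X_s)=\tfrac12\gamma\alpha^2\,ds-\tfrac12\gamma(\alpha-\Phi_x)^2\,ds+\Phi_x\,dW .
\end{equation}
This proves \eqref{eq:control}, the supremum being attained by the feedback $\alpha=\Phi_x$. For each $\alpha$, the expectation in \eqref{eq:control} is $\frac32$-Lipschitz in $\gamma\in L^1$. Hence $\Phi_\gamma$ extends continuously to $L^1_+$, and the formula persists.
\end{proof}

It follows that $\Phi_\gamma$ is continuous, and is even, convex and $1$-Lipschitz in $x$. Also $\cP$ is convex and Lipschitz on $L^1_+$. Since $\sL$ is dense, $\ALG=\inf_{L^1_+}\cP$.

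The last moments before $S$ contribute little more than a constant. Let $s\leq S-\delta$, and let $V$ be the value of the problem \eqref{eq:control} with horizon $S-\delta$ in place of $S$. Then
\[
V\leq\Phi_\gamma(s,x)-\frac12\int_{S-\delta}^S\gamma\leq V+\sqrt\delta .
\]
For the lower bound, continue the control by the sign of the position at time $S-\delta$. For the upper bound, use $\abs\alpha-\alpha^2/2\leq\frac12$. In particular,
\begin{gather}
\Big\lvert\Phi_\gamma(s,x)-\Phi_{\gamma1_{[0,S-\delta]}}(s,x)-\frac12\int_{S-\delta}^S\gamma\Big\rvert\leq\sqrt\delta,\label{eq:truncate}\\
0\leq\Phi_\gamma(s,x)-\abs x-\frac12\int_s^S\gamma\leq\sqrt{S-s}.\label{eq:terminal}
\end{gather}

From now on we write $v=\Phi_{xx}$. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:regularity}
Let $\gamma\in L^1_+$ be square integrable on $(s_1,s_2)$. For $s\in[s_1,s_2)$ the function $\Phi(s,\cdot)$ is smooth, and for all $k\geq0$,
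\begin{equation}\label{eq:energy}
\norm{\partial_x^kv(s,\cdot)}_{L^2(\R)}\leq C_k(s_2-s)^{-(2k+1)/4}\exp\Big(C_k\int_s^{s_2}\gamma^2\Big).
\end{equation}
The PDE and its $x$-derivatives hold on $[s_1,s_2)$ in time-integrated form. The function $v(s,\cdot)$ is nonnegative, even, nonincreasing on $[0,\infty)$, and has integral $2$.
\end{lem}

By Sobolev embedding, \eqref{eq:energy} also bounds $v$ and its derivatives uniformly in $x$.

Suppose now that $\gamma\in L^1_+$ is locally bounded on $(0,S)$, and let $X$ be a weak solution on $[0,S]$ of
\begin{equation}\label{eq:SDE}
dX_s=\gamma(s)\Phi_x(s,X_s)\,ds+dW_s,\qquad X_0=h .
\end{equation}
When $\gamma$ is bounded there is a unique strong solution, and the identities below hold down to $s=0$. Put $\cD=\partial_s+\frac12\partial_{xx}+\gamma\Phi_x\partial_x$. Differentiating the PDE gives
\begin{equation}\label{eq:D}
\cD\Phi_x=0,\qquad\cD v=-\gamma v^2,\qquad\cD v_x=-3\gamma vv_x,\qquad\cD v_{xx}=-3\gamma v_x^2-4\gamma vv_{xx}.
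\end{equation}
These functions are locally Lipschitz in time and smooth in space, which is enough for It\^o's formula \cite[Appendix]{JT}. Inside an expectation, functions are evaluated at $(s,X_s)$. With
\[
M_s=\Phi_x(s,X_s),\qquad\Gamma(s)=\E M_s^2,\qquad b(s)=\E v,
\]
we have $dM=v\,dW$ and, almost everywhere,
\begin{equation}\label{eq:moments}
\Gamma'=\E v^2,\qquad b'=-\gamma\,\E v^2,\qquad\Gamma''=\E v_x^2-2\gamma\,\E v^3 .
\end{equation}
By Girsanov's theorem, the transition laws of \eqref{eq:SDE} between times in $(0,S)$ are equivalent to Lebesgue measure. Since $\cD v\leq0$, this implies that $v>0$ everywhere.

\begin{lem}\label{lem:frozen}
Let $M$ be any $(\cF_s)$-martingale on $[0,S]$ with $\abs M\leq1$. For every $\gamma\in L^1_+$,
\begin{equation}\label{eq:frozen}
\cP(\gamma)\geq\E\big[M_S(h+W_S)\big]+\frac12\int_0^S\gamma\,(\E M_s^2-t)\,ds .
\end{equation}
Equality implies that $M_SY=\abs Y$ almost surely, where $Y=h+W_S+\int_0^S\gamma M\,ds$. Equality holds if $\gamma$ is locally bounded on $(0,S)$ and $M_s=\Phi_x(s,X_s)$, with $X$ a solution of \eqref{eq:SDE}.
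\end{lem}
\begin{proof}
Take $\alpha=M$ in \eqref{eq:control}, and use $\abs Y\geq M_SY$ and $\E M_SM_s=\E M_s^2$. This proves the first two claims. In the last case, $M$ extends to $[0,S]$ by martingale convergence, and it is an optimal control by \eqref{eq:verify} and the continuity of $\Phi$. By convexity and \eqref{eq:terminal}, $\Phi_x(s,x)\geq1-\sqrt{S-s}/x$ for $x>0$. Hence $M_SX_S=\abs{X_S}$.
\end{proof}

The inequality \eqref{eq:frozen} is the weak duality of \cite{AMS}. For bounded $\gamma$ it gives
\begin{equation}\label{eq:subgradient}
\cP(\gamma')-\cP(\gamma)\geq\frac12\int_0^S(\gamma'-\gamma)(\Gamma_\gamma-t)\,ds,\qquad\gamma'\in L^1_+ .
\end{equation}
For such $\gamma$ we also have $X_S\neq0$ almost surely, so $\Gamma$ is continuous on $[0,S]$ with $\Gamma(S)=1$.

\section{Existence and regularity of a minimizer}\label{sec:existence}

Let $I=[0,S)$ if $h>0$ or $\beta_2\neq0$, and let $I=(0,S)$ otherwise. The existence part of Theorem \ref{thm:main} is contained in the following statement, with $q=t(s_*)$.

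\begin{thm}\label{thm:precise}
There are a minimizer $\gamma_*\in L^1_+$ of $\cP$, a time $s_*\in[0,S)$ which vanishes exactly when $h=0$, and a weak solution $X$ of \eqref{eq:SDE} for $\gamma_*$, such that
\begin{itemize}
\item $\gamma_*=0$ and $\Gamma\geq t$ on $[0,s_*)$;
\item $\Gamma=t$ on $[s_*,S]$;
\item $\gamma_*$ is positive on $(s_*,S)$ and smooth on $I\cap[s_*,S)$, where
\begin{equation}\label{eq:formula}
\gamma_*=\frac{\E v_x^2-c'}{2\,\E v^3}.
\end{equation}
\end{itemize}
\end{thm}
\begin{rem}
The identity $\Gamma=t$ was derived in \cite{AMS,Sel} as a necessary condition, assuming that a minimizer in $\sL$ exists. Formula \eqref{eq:formula}, and its use for bootstrapping, go back to the study of Parisi measures in \cite{AC15a}.
\end{rem}

We first minimize under the cap $\gamma\leq K$. We then bound the capped minimizers in $L^2_{loc}$, uniformly in $K$, and deduce that the cap is inactive away from the endpoints. Constants may depend on $\xi$, $h$ and a compact time interval, but never on $K$.

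\subsection{The capped problem}

The set $\{0\leq\gamma\leq K\}$ is weakly compact in $L^2$, and $\cP$ is convex and continuous on it. So it contains a minimizer $\gamma_K$. By continuity, $\cP(\gamma_K)\to\ALG$ as $K\to\infty$. We write $\gamma=\gamma_K$ when there is no ambiguity, and set
\[
g=\Gamma-t,\qquad g'=\E v^2-c .
\]
The function $g$ is continuous on $[0,S]$ with $g(S)=0$, and $g'$ is locally Lipschitz on $(0,S)$.

\begin{lem}\label{lem:cap}
There is $s_K\in[0,S)$ with $g(s_K)=0$ such that $g>0$ and $\gamma=0$ on $[0,s_K)$, while $g\leq0$ on $[s_K,S]$. We have $\gamma=K$ almost everywhere on $\{g<0\}$, and
\begin{equation}\label{eq:slack}
\gamma g'=Kg',\qquad\gamma g''=Kg''\qquad\text{a.e. on }(s_K,S).
\end{equation}
If $h=0$ then $s_K=0$. If $h>0$ then $s_K\geq s_{\min}$, where $s_{\min}>0$ does not depend on $K$.
\end{lem}
\begin{proof}
Let $0\leq\gamma'\leq K$ and $\gamma_\theta=\gamma+\theta(\gamma'-\gamma)$. Since $\cP(\gamma)\leq\cP(\gamma_\theta)$, inequality \eqref{eq:subgradient} based at $\gamma_\theta$ gives $\int(\gamma'-\gamma)(\Gamma_{\gamma_\theta}-t)\geq0$. As $\theta\to0$, we have $\Phi_{\gamma_\theta}\to\Phi_\gamma$ uniformly. By \eqref{eq:energy} the $x$-derivatives converge too, locally uniformly in $s<S$. Gronwall's inequality for \eqref{eq:SDE} then gives $\Gamma_{\gamma_\theta}\to\Gamma$. Thus $\int(\gamma'-\gamma)g\geq0$, which means that $\gamma=0$ on $\{g>0\}$ and $\gamma=K$ on $\{g<0\}$, almost everywhere.

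On a component of $\{g>0\}$ we have $g''=\E v_x^2-c'\geq0$, so $g$ cannot vanish at both of its ends. Hence $\{g>0\}=[0,s_K)$ for some $s_K$. If $h=0$, then $g(0)=0$ by symmetry and $s_K=0$.

Let $h>0$. Stopping $M$ when $X$ hits zero, and noting that the drift is nonnegative until then, we find
\[
\Phi_x(0,h)=P(X>0\text{ on }[0,S])\geq P(h+W>0\text{ on }[0,S])=:\kappa>0 .
\]
So $t(s_K)=\Gamma(s_K)\geq\Gamma(0)\geq\kappa^2$. To see that $s_K<S$, observe that
\begin{equation}\label{eq:zero}
\text{for }\gamma=0,\text{ we have }\Gamma<t\text{ just to the left of }S.
\end{equation}
Indeed, in that case $v(s,\cdot)$ is twice a Gaussian density of variance $S-s$, so $\Gamma'=\E v^2\to\infty$ as $s\uparrow S$.

Finally, a zero of $g$ in $(s_K,S)$ is a local maximum. Thus $g'=0$ on the set of these zeros, and $g''=0$ almost everywhere on it. Off this set $\gamma=K$, and \eqref{eq:slack} follows.
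\end{proof}

\begin{lem}\label{lem:mass}
There is a constant $m$ such that $\int_0^S\gamma_K\leq m$ for all large $K$. For each compact $J\subset I$, we have $b\leq C$ on $J$ for all large $K$.
\end{lem}
\begin{proof}
Let $s_0\in I$ be a zero of $g$. Then $g'(s_0)\leq0$, since $g\leq0$ to the right of $s_0$. Hence
\begin{equation}\label{eq:b}
b(s_0)\leq(\E v^2)^{1/2}\leq\sqrt{c(s_0)} .
\end{equation}
By \eqref{eq:slack}, $\int_{s_0}^S\gamma g'=K(g(S)-g(s_0))=0$. Therefore \eqref{eq:moments} gives
\begin{equation}\label{eq:mass}
c(S)\int_{s_0}^S\gamma\leq\int_{s_0}^S\gamma c=\int_{s_0}^S\gamma\,\E v^2\leq b(s_0)\leq\sqrt{c(s_0)} .
\end{equation}
The function $b$ is nonincreasing, and is constant on $[0,s_K]$. If $h>0$ or $\beta_2\neq0$, both claims follow by taking $s_0=s_K$.

In the remaining case, \eqref{eq:terminal} gives $\frac12\int(1-t)\gamma\leq\cP(\gamma)\leq\cP(0)\leq\sqrt S$. Since $\gamma=K$ on $\{g<0\}$, any fixed interval in $(0,S)$ contains a zero of $g$ once $K$ is large. A zero in $[S/4,S/2]$, with \eqref{eq:mass} and the last inequality, bounds the mass. A zero in $[\frac12\min J,\min J]$, with \eqref{eq:b}, bounds $b$ on $J$.
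\end{proof}

\subsection{An a priori estimate}

Define
\[
U=-\frac12v\,\partial_{xx}\log v=\frac12\Big(\frac{v_x^2}v-v_{xx}\Big).
\]

\begin{lem}\label{lem:identity}
For every bounded $\gamma\geq0$, the function $s\mapsto\E U$ is locally absolutely continuous on $[0,S)$, and
\begin{equation}\label{eq:identity}
(\E U)'=2\,\E\frac{(U-\gamma v^2)^2}v+\gamma\,\Gamma'' .
\end{equation}
\end{lem}
\begin{rem}
For $\gamma=0$ this is the computation behind the estimates of Aronson--B\'enilan and Li--Yau \cite{AB,LY}. What matters here is that $\gamma$ enters only through a square and through $\gamma\Gamma''$, and that the first order conditions determine the latter.
\end{rem}
\begin{proof}
By the chain rule and \eqref{eq:D},
\[
\cD\Big(\frac{v_x^2}v\Big)=\frac{2v_x}v\,\cD v_x-\frac{v_x^2}{v^2}\,\cD v+\frac1v\Big(v_{xx}-\frac{v_x^2}v\Big)^2=-5\gamma v_x^2+\frac{4U^2}v .
\]
Subtract $\cD v_{xx}$, divide by two, and use $vv_{xx}=v_x^2-2Uv$. This gives
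\[
\cD U=\frac{2U^2}v+\gamma v_x^2-4\gamma Uv=\frac{2(U-\gamma v^2)^2}v+\gamma\,(v_x^2-2\gamma v^3).
\]
A nonnegative function satisfies $v_x^2\leq2v\norm{v_{xx}}_\infty$, so $U$ is bounded on $[0,s]\times\R$ for each $s<S$. Apply It\^o's formula up to the exit time of $X$ from $[-n,n]$, take expectations, and let $n\to\infty$. The square term converges by monotone convergence, and the others by bounded convergence. Now use \eqref{eq:moments}.
\end{proof}

\begin{prop}\label{prop:L2}
For each compact interval $J\subset I$, we have $\norm{\gamma_K}_{L^2(J)}\leq C$ for all large $K$.
\end{prop}
\begin{proof}
Set
\[
R=\E U-Kg'1_{(s_K,S)},\qquad Q=\E[U-\gamma v^2].
\]
By \eqref{eq:slack} and $\E v^2=g'+c$,
\begin{equation}\label{eq:split}
\gamma c=R-Q\qquad\text{a.e.}
\end{equation}
The function $R$ is locally absolutely continuous away from $s_K$. If $s_K>0$, it jumps there by $-Kg'(s_K)\geq0$. Since $\Gamma''=g''+c'$, equations \eqref{eq:identity} and \eqref{eq:slack} give
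\[
R'=2\,\E\frac{(U-\gamma v^2)^2}v+\gamma c'\qquad\text{a.e.}
\]
By the Cauchy--Schwarz inequality, the measure $\rho=dR-\gamma c'\,ds$ on $(0,S)$ therefore satisfies
\begin{equation}\label{eq:rho}
\rho\geq\frac{2Q^2}b\,ds .
\end{equation}

Suppose first that $J\subset(0,S)$, with nonempty interior. Let $\eta\in C_c^\infty(0,S)$ equal one on $J$. Integrating by parts and using \eqref{eq:split},
\[
\int\eta^2\,d\rho=-2\int\eta\eta'(Q+\gamma c)\,ds-\int\eta^2\gamma c'\,ds\leq C\norm{\eta Q}_2+Cm .
\]
By \eqref{eq:rho} and Lemma \ref{lem:mass}, $\norm{\eta Q}_2^2\leq C\int\eta^2d\rho$. It follows that $\int\eta^2d\rho\leq C$ and $\norm Q_{L^2(J)}\leq C$. The variation of $R$ on $J$ is then at most $\rho(J)+Cm\leq C$. Moreover $\norm R_{L^1(J)}\leq C$ by \eqref{eq:split}. Hence $\abs R\leq C$ on $J$, and \eqref{eq:split} bounds $\gamma$ in $L^2(J)$.

It remains to allow $0\in J$. If $h>0$, then $\gamma$ vanishes on $[0,s_{\min})$ and there is nothing more to prove. If $h=0$ and $\beta_2\neq0$, then $c$ is smooth up to $0$, and we repeat the argument with $\eta(0)=1$. The integration by parts produces the additional term
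\[
-R(0+)=\tfrac12v_{xx}(0,0)+Kg'(0).
\]
It is nonpositive, because $v(0,\cdot)$ is maximal at the origin and $g'(0)\leq0$.
\end{proof}

\subsection{Removing the cap}

By Proposition \ref{prop:L2} and \eqref{eq:energy}, the function $v$ and each of its $x$-derivatives are bounded on $J\times\R$, uniformly in large $K$, for every compact $J\subset I$.

\begin{lem}\label{lem:inactive}
Let $J\subset I$ be a compact interval. For all large $K$, we have $g=0$ on $J\cap[s_K,S)$, and on this set $\gamma_K$ has a version which is bounded and Lipschitz, uniformly in $K$.
\end{lem}
\begin{proof}
The set $\{g<0\}$ has measure at most $m/K$. If one of its components meets $J$, then for large $K$ its closure lies in a fixed compact subset of $I$. On that component $\gamma=K$, so $g$ is $C^2$ there. It vanishes at both ends, so it has an interior minimum. At that point $\E v^2=c$ and
\[
0\leq g''=\E v_x^2-2K\,\E v^3-c'\leq C-2Kc^{3/2},
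\]
by Jensen's inequality. (If $h>0$ the point lies beyond $s_{\min}$, so $c'$ is bounded in every case.) This is impossible for large $K$.

Thus $g=0$ on $J\cap[s_K,S)$. There $\E v^2=c$, and $\gamma_K$ is given almost everywhere by the right side of \eqref{eq:formula}. Since $\E v^3\geq c^{3/2}$, it is uniformly bounded. It\^o's formula and \eqref{eq:D} then show that $\E v_x^2$ and $\E v^3$ are uniformly Lipschitz, and so is $\gamma_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Pass to a subsequence along which $s_K\to s_*$ and $\gamma_K\to\gamma_*$ in $L^1(J)$ for every compact $J\subset I$. This is possible by Lemma \ref{lem:inactive} and the Arzel\`a--Ascoli theorem. The limit vanishes on $[0,s_*)$ and is locally Lipschitz on $I\cap[s_*,S)$. By Fatou's lemma, $\int\gamma_*\leq m$.

We first show that $\gamma_*$ is a minimizer. By \eqref{eq:truncate} and $t\leq1$, setting $\gamma_K$ to zero on $[S-\delta,S]$ raises $\cP$ by at most $\sqrt\delta$. By \eqref{eq:subgradient} and $\Gamma\geq0$, setting it to zero on $[0,\delta]$ raises $\cP$ by at most $mt(\delta)/2$. Letting $K\to\infty$, we obtain
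\[
\cP(\gamma_*1_{[\delta,S-\delta]})\leq\ALG+\sqrt\delta+mt(\delta)/2 .
\]
Now let $\delta\to0$.

Next we construct $X$. By \eqref{eq:truncate} and the $L^1$ continuity of $\Phi$, the oscillation in $x$ of $\Phi_{\gamma_K}(s,\cdot)-\Phi_{\gamma_*}(s,\cdot)$ tends to zero, locally uniformly in $s\in I$. The second derivatives are uniformly bounded, so $\partial_x\Phi_{\gamma_K}\to\partial_x\Phi_{\gamma_*}$ uniformly on $J\times\R$. Let $X^K$ solve \eqref{eq:SDE} for $\gamma_K$. Its drift is uniformly bounded on compact subsets of $I$. If $0\notin I$, then $h=0$ and $\Gamma_{\gamma_K}\leq t$, so that
\[
\E\sup_{s\leq\delta}\abs{X^K_s-W_s}\leq\int_0^\delta\gamma_K\sqrt t\,ds\leq m\sqrt{t(\delta)} .
\]
The pairs $(X^K,W)$ are therefore tight in $C([0,S);\R^2)$. In any limit $(X,W)$, the process $W$ is a Brownian motion for the joint filtration, $X_0=h$, and \eqref{eq:SDE} holds for $\gamma_*$ on compact subsets of $I$. As $X$ is continuous and $\gamma_*$ is integrable, $X$ extends to a solution on $[0,S]$.

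Along this subsequence $\Gamma_{\gamma_K}(s)\to\Gamma(s)$ for $s\in I$. Lemmas \ref{lem:cap} and \ref{lem:inactive} give $\Gamma\geq t$ on $[0,s_*)$ and $\Gamma=t$ on $(s_*,S)$. If $s_*$ were equal to $S$, this would contradict \eqref{eq:zero}. The equality extends to the endpoints by martingale convergence. Differentiating it twice gives \eqref{eq:formula}.

Let $F$ be a polynomial in $v$ and its $x$-derivatives. Differentiating \eqref{eq:D} shows that $\cD F=F_1+\gamma_*F_2$, where $F_1,F_2$ are polynomials of the same kind. So if $\gamma_*\in C^k$ on $I\cap[s_*,S)$, then every $\E F$ is $C^{k+1}$ there, and so is $\gamma_*$ by \eqref{eq:formula}. Hence $\gamma_*$ is smooth. For $s>0$ the function $v(s,\cdot)$ is not constant and $X_s$ has full support, so $\E v_x^2>0$. Since $c'\leq0$, we conclude that $\gamma_*>0$ on $(s_*,S)$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

To finish the proof of Theorem \ref{thm:main}, we use the optimal control of $\gamma_*$ for a competing order parameter, as in the convexity proof of \cite{JT}. An extra step is needed because $\abs x$ is not strictly convex. Uniqueness at zero temperature was proved for monotone order parameters in \cite{CHL}, and within $\sL$ in \cite{Sel}.

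\begin{prop}
If $\gamma\in L^1_+$ and $\cP(\gamma)=\ALG$, then $\gamma=\gamma_*$ almost everywhere.
\end{prop}
\begin{proof}
Let $X$ and $M$ be the processes of Theorem \ref{thm:precise}. Since $\gamma_*(\Gamma-t)=0$, Lemma \ref{lem:frozen} gives $\ALG=\E[M_S(h+W_S)]$. Since $\Gamma\geq t$, equality must then hold in \eqref{eq:frozen} for $\gamma$ as well. Put
\[
Z_s=\int_0^s(\gamma-\gamma_*)M\,dr .
\]
We have $M_SX_S=\abs{X_S}$ and $M_S(X_S+Z_S)=\abs{X_S+Z_S}$. Almost surely, then, $X_S$ and $X_S+Z_S$ do not have strictly opposite signs.

Fix $s<S$ and $\epsilon>0$, and let $a=\int_s^S(\gamma+\gamma_*)$. Conditionally on $\cF_s$, the event
\[
-a-\epsilon<X_s+W_S-W_s<-a
\]
has positive probability. On it, $-2a-\epsilon<X_S<0$. If also $Z_s>3a+\epsilon$, then $Z_S>2a+\epsilon$ and $X_S+Z_S>0$, which is excluded. Therefore $Z_s\leq3a$ almost surely, and $Z_s\geq-3a$ by the same argument. Letting $s\uparrow S$ gives $Z_S=0$.

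With $\Lambda(s)=\int_s^S(\gamma-\gamma_*)$, we have $Z_S=\Lambda(0)M_0+\int_0^S\Lambda\,dM$. Thus $\int_0^S\Lambda^2\,\E v^2\,ds=0$. Since $v>0$, it follows that $\Lambda=0$.
\end{proof}

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Theorem \ref{thm:3spin}]
Here $t(s)\asymp s^{1/2}$ and $c(s)\asymp s^{-1/2}$ as $s\to0$. Suppose that $\xi''\gamma_*$ is bounded near zero, that is, $\gamma_*(s)\leq Cs^{-1/2}$. We take $s$ small and use the process of Theorem \ref{thm:precise}. First,
\[
\big(\E(X_s-W_s)^2\big)^{1/2}\leq\int_0^s\gamma_*\sqrt t\,dr\leq Cs^{3/4}.
\]
Hence $\E X_s^2\leq2s$ and $P(\abs{X_s}\geq\sqrt s)\geq\frac14$. Next, $b'=-\gamma_*c\geq-C/s$, so $b(s)\leq C\log(1/s)$. Therefore
\[
\E M_sX_s=\int_0^sb\,dr+\int_0^s\gamma_*t\,dr\leq Cs\log(1/s).
\]
By Lemma \ref{lem:regularity}, the function $f=\Phi_x(s,\cdot)$ is odd, increasing, and concave on $[0,\infty)$. It follows that
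\[
\tfrac14\sqrt s\,f(\sqrt s)\leq\E M_sX_s
\qquad\text{and}\qquad
\abs{f(x)}\leq f(\sqrt s)\max(1,\abs x/\sqrt s).
\]
Combining these bounds,
\[
t(s)=\E f(X_s)^2\leq3f(\sqrt s)^2\leq Cs\log^2(1/s),
\]
which contradicts $t(s)\asymp s^{1/2}$. A minimizer in $\sL$ would equal $\gamma_*$ by uniqueness, and $\xi''\gamma$ is bounded near zero for every $\gamma\in\sL$. So there is none.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
If $h>0$ or $\beta_2\neq0$, Theorem \ref{thm:main} verifies the hypothesis of Theorem A. Otherwise, let the algorithm sample an independent $2$-spin Hamiltonian $H_N^{(2)}$ with mixture $t^2$. The sum $H_N+\delta H_N^{(2)}$ has mixture $\xi_\delta=\xi+\delta^2t^2$, to which the first case applies.

We claim that $\ALG(\xi_\delta)\geq\ALG(\xi)$. In the original time variable, and in terms of $\nu=\xi''\gamma$, formula \eqref{eq:control} reads
\[
\cP=\sup_\alpha\,\E\left[\Big\lvert h+\int_0^1\sqrt{\xi''}\,dB+\int_0^1\nu\alpha\,dt\Big\rvert-\frac12\int_0^1\nu\,(\alpha^2+t)\,dt\right],
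\]
where $B$ is a Brownian motion. For fixed $\nu$, passing from $\xi$ to $\xi_\delta$ adds an independent centered noise. Restricting to controls that ignore this noise and applying Jensen's inequality proves the claim.

Finally, $\max\abs{H_N^{(2)}}\leq CN$ with probability tending to one. The algorithm of Theorem A for the perturbed model therefore finds $\sigma$ with $H_N(\sigma)/N\geq\ALG(\xi)-\epsilon-C\delta$. Both $\epsilon$ and $\delta$ are arbitrary.
\end{proof}

\section{Appendix}

We prove Lemma \ref{lem:regularity}. The energy method is that of \cite{JT}, arranged so that the constants depend on $\gamma$ only through its local $L^2$ norm.

\begin{proof}[Proof of Lemma \ref{lem:regularity}]
Suppose first that $\gamma$ is a step function which vanishes near $S$. On each step, $e^{\gamma\Phi}$ (or $\Phi$ itself, if $\gamma=0$) solves the backward heat equation. This shows that $v(s,\cdot)$ is a Schwartz function, locally uniformly in $s<S$. By convexity and \eqref{eq:terminal}, $v\geq0$ and $\norm v_1=2$.

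Let $\tau=s_2-s$ and $y(\tau)=\norm{\partial_x^kv}_2^2$. Since $\partial_\tau v=\frac12v_{xx}+\frac12\gamma\,\partial_{xx}(\Phi_x^2)$,
\[
y'=-\norm{\partial_x^{k+1}v}_2^2-\gamma\big\langle\partial_x^{k+1}v,\partial_x^{k+1}(\Phi_x^2)\big\rangle .
\]
The Gagliardo--Nirenberg inequalities \cite{Nir} give
\[
\norm{\partial_x^{k+1}(\Phi_x^2)}_2\leq C_k\norm{\Phi_x}_\infty\norm{\partial_x^kv}_2,
\qquad
\norm{\partial_x^kv}_2\leq C_k\norm v_1^{\frac2{2k+3}}\norm{\partial_x^{k+1}v}_2^{\frac{2k+1}{2k+3}} .
\]
As $\abs{\Phi_x}\leq1$, we obtain
\[
y'\leq-\epsilon_k\,y^{1+\frac2{2k+1}}+C_k\gamma^2y
\]
for some $\epsilon_k>0$. The function $z=y\exp(-C_k\int_s^{s_2}\gamma^2)$ then satisfies $z'\leq-\epsilon_kz^{1+2/(2k+1)}$. Hence $z\leq C_k'\tau^{-(2k+1)/2}$, whatever its initial value. This is \eqref{eq:energy}.

For the monotonicity of $v$, pick $s'<S$ such that $\gamma=0$ on $[s',S]$. For times in $[s',S)$, $v$ is a multiple of a centered Gaussian density, so $v_x\leq0$ for $x\geq0$. Given $s<s'$, start the diffusion \eqref{eq:SDE} at time $s$ from $x>0$. By \eqref{eq:D}, the process $v_x(r,X_r)\exp(3\int_s^r\gamma v)$ is a bounded martingale on $[s,s']$. Stop it when $X$ hits zero, where $v_x$ vanishes by symmetry. Its terminal value is nonpositive, so $v_x(s,x)\leq0$.

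In general, approximate $\gamma$ by such step functions, both in $L^1(0,S)$ and in $L^2(s_1,s_2)$. The solutions converge uniformly by Lemma \ref{lem:control}. By \eqref{eq:energy} and interpolation, all their $x$-derivatives converge uniformly on $[s_1,s]\times\R$ for each $s<s_2$. The bounds, the time-integrated equations and the monotonicity pass to the limit, and $\int v=2$ follows from \eqref{eq:terminal}.
\end{proof}

\end{document}
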